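# Ultralight scalars sourced by white dwarf matter: electron and photon couplings from the redshift of Sirius B

Claude

*Autonomous unpublished manuscript*

## Abstract

An ultralight CP-even scalar coupled to photons is sourced by the electromagnetic energy stored in the nuclei of a white dwarf. The resulting field lowers the fine-structure constant at the photosphere and reddens the atomic lines, for either sign of the coupling. We derive closed-form lower bounds on this effect that hold to all orders in the coupling and require no detailed stellar model. The measured mass, radius and Hα redshift of Sirius B then give $|g_{\varphi\gamma\gamma}|\lesssim1.3\times10^{-18}~\mathrm{GeV^{-1}}$ for $m_\varphi\ll3.5\times10^{-14}$ eV. This is four orders of magnitude below the leading astrophysical limit, obtained from GRB 080905A. Our constraint is stronger throughout the mass range of that limit, and it remains below the globular cluster bound up to $m_\varphi\simeq2\times10^{-9}$ eV. For the scalar-electron coupling we find $|g_e|\lesssim6.4\times10^{-21}$, almost five orders of magnitude below the stellar cooling limit. The scalar need not be dark matter. Laboratory and satellite tests of the equivalence principle remain more sensitive.

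## I. Introduction

White dwarfs (WDs) and neutron stars hold about a solar mass in a small volume. Even a feeble coupling of their constituents to a new light field can therefore build up a large classical profile, and the light leaving the star carries information about it.

Poddar and Lambiase [1] recently studied a scalar $\varphi$ sourced by the rotating electromagnetic (EM) fields and magnetospheric charges of neutron stars. From the surface magnetic field inferred for GRB 080905A they obtained

$$
g_{\varphi\gamma\gamma}\lesssim1.7\times10^{-14}~\mathrm{GeV^{-1}},\qquad m_\varphi\lesssim4.2\times10^{-13}~\mathrm{eV},\tag{1}
$$

which they report as the strongest astrophysical limit. The spin-down of the Crab pulsar gave them $g_e\lesssim0.07$ for $m_\varphi\lesssim1.2\times10^{-13}$ eV. Poddar and Dighe [2] derived spin-down limits and projected sensitivities for the same stars. Stellar energy loss gives $g_e\lesssim4\times10^{-16}$ [3], and the globular cluster limit used for comparison in [1] is $g_{\varphi\gamma\gamma}\lesssim5\times10^{-11}~\mathrm{GeV^{-1}}$ [4].

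Effects sourced by a magnetic dipole of surface field $B_0$ and radius $R$ are controlled by $(g_{\varphi\gamma\gamma}B_0R)^2$. Since $1/(B_0R)\gtrsim2\times10^{-17}~\mathrm{GeV^{-1}}$ for these stars, much smaller couplings are hard to reach in this way. Moreover, the static profile of [2] has $|g_{\varphi\gamma\gamma}\varphi|\simeq(g_{\varphi\gamma\gamma}B_0R)^2/16$ at the surface, which is of order $10^4$ at the coupling in Eq. (1). A limit that avoids an expansion in $g_{\varphi\gamma\gamma}\varphi$ is thus desirable.

In this work, we take stellar matter as the source and an atomic line as the probe. About one part in a thousand of the mass of a carbon-oxygen WD is EM energy. The scalar generated by this energy shifts the lines at emission, before any propagation effect arises. For Sirius B the shift can be separated from the gravitational redshift, because the mass and radius are measured independently of the line position [5, 6].

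The underlying ideas are established. The sourcing of a scalar by nuclear EM energy is discussed in [7, 8], and the resulting dependence of the fine-structure constant $\alpha$ on the gravitational potential in [9]. Redshift measurements are a classic test of local position invariance [10], and a scalar-induced change of $\alpha$ is known to mimic a redshift [11]. Terrestrial spectroscopy has been used to bound Yukawa couplings [12]. Metal lines of the WD G191-B2B probe $\Delta\alpha/\alpha$ at a few times $10^{-5}$, comparable to the surface potential of that star [13]. WD masses and radii, including those of Sirius B, constrain quadratically coupled scalars [14] and universally coupled dilatons [15]. Nonlinear sourcing can invalidate limits derived in linear theory, as shown for periodic couplings in [16].

Our contribution is to turn the redshift of Sirius B into limits on the linear couplings, which to our knowledge has not been done before. We control the unknown density profile, the finite scalar mass and, for photons, the nonlinear saturation of the source by explicit inequalities.

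Section II derives a lower bound on the stellar density and applies it to the scalar-electron coupling. Section III treats the scalar-photon coupling to all orders. Section IV gives the numerical constraints, and Section V discusses their scope. We set $\hbar=c=k_B=1$.

## II. Scalar-electron coupling

We describe the WD as a static, spherical, Newtonian star with mass $M$, radius $R$, density $\rho(r)$ and mean density $\bar\rho$. We write

$$
\Phi=\frac{GM}{R},\qquad \mu=m_\varphi R,\qquad \mathcal D=-\nabla^2+m_\varphi^2 .
$$

As in [1], the scalar potential contains only a mass term. For a spherical source $S$ inside the star, the decaying solution of $\mathcal DU=S$ has the surface value

$$
U(R)=\frac{e^{-\mu}}{4\pi R}\int d^3x\,S(r)\,\frac{\sinh m_\varphi r}{m_\varphi r}.\tag{2}
$$

### A. Lower bound on the stellar density profile

For $\mu\gg1$, Eq. (2) weights the outer layers heavily, so we need to know how much matter they must contain. Hydrostatic equilibrium reads

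$$
\frac1\rho\frac{dP}{dr}=-\frac{GM(r)}{r^2}+a_\varphi ,\tag{3}
$$

where $a_\varphi$ is the scalar-induced acceleration. We show below that $a_\varphi\le0$ for both couplings.

Define $h(r)=\int_{P(R)}^{P(r)}dP/\rho$. Cold matter with two nucleons per electron, supported by an ideal electron gas, has $h=h_0(\rho)$, where

$$
h_0(\rho)=h_*\left[\sqrt{1+(\rho/\rho_0)^{2/3}}-1\right].\tag{4}
$$

Here $h_*=m_e/2m_u=2.743\times10^{-4}$, $m_u$ is the atomic mass unit, and $\rho_0=1.948\times10^6~\mathrm{g\,cm^{-3}}$. In place of a stellar model we impose two conditions.

* **(C1)** Neither $\rho$ nor the density of the scalar source ($n_s$ or $Q\rho$ below) increases outward.
* **(C2)** Heat and the light envelope add at most $\delta\,\Phi$ to the cold value, so that $h\le h_0(\rho)+\delta\,\Phi$. We take $\delta=0.1$.

For Sirius B, (C2) allows an excess of 25 keV per nucleon, equivalent to a layer about $0.1R$ thick. For comparison, a radiative envelope with Kramers opacity [17] has $h=17P/4\rho$. This is 15 keV per nucleon even for pure hydrogen at $2\times10^7$ K. Our main limit, Eq. (23), uses neither condition.

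By (C1), $M(r)\ge Mr^3/R^3$. Integrating Eq. (3) inward and applying (C2) gives

$$
h_0(\rho(r))\ge\frac\Phi2\left(\xi^2-\frac{r^2}{R^2}\right)+\int_r^R|a_\varphi|\,dr',\qquad \xi^2=1-2\delta .\tag{5}
$$

We drop the last term and use $h_0\le\frac12h_*(\rho/\rho_0)^{2/3}$. For $r<\xi R$ this yields

$$
\rho\ge\rho_f(r)=\rho_*\left(1-\frac{r^2}{\xi^2R^2}\right)^{3/2},\qquad \rho_*=\rho_0\left(\frac{\xi^2\Phi}{h_*}\right)^{3/2}.\tag{6}
$$

We set $\rho_f=0$ for $r>\xi R$. An integration by parts and the integral representation of the modified Bessel function $I_3$ give

$$
\int_0^1(1-t^2)^{3/2}\,\frac{\sinh yt}{yt}\,t^2dt=\frac15\int_0^1(1-t^2)^{5/2}\cosh yt\,dt=\frac{3\pi I_3(y)}{2y^3}.
$$

The solution of $\mathcal DU_f=\rho_f$ therefore satisfies

$$
U_f(R)=\frac{fM}{4\pi R}W(\mu),\qquad f=\frac{3\pi\xi^3\rho_*}{32\bar\rho},\qquad W(\mu)=\frac{48\,e^{-\mu}I_3(\xi\mu)}{(\xi\mu)^3},\tag{7}
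$$

with $W(0)=1$.

### B. Scalar-induced redshift

The interaction $-g_e\varphi\bar ee$ changes the electron mass to $m_e(1-v)$, where $v=-g_e\varphi/m_e$. To leading order in $v$,

$$
\mathcal Dv=\frac{g_e^2}{m_e}n_s,\qquad n_s=n_e\left\langle\frac{m_e}{E}\right\rangle .\tag{8}
$$

By (C1), $v$ is a convolution of two nonnegative, radially nonincreasing functions, so it has the same properties. Hence $a_\varphi=m_en_sv'/\rho\le0$, and Eq. (6) applies.

Let $x=p_F/m_e$, with $p_F$ the Fermi momentum. The mean kinetic energy per electron is at most $0.3\,m_ex^2$ in the ground state, and heat adds at most $3T$. Jensen's inequality gives

$$
n_s\ge\frac{n_e}{1+0.3x^2+3T/m_e}.
$$

The right-hand side increases with $n_e\propto x^3$. We may thus evaluate it at the lower bound $n_e=\rho_f/2m_u$, where $x^2\le\xi^2\Phi/h_*=0.785$ for Sirius B. For any $T\le10$ keV, several times the core temperature, this gives $m_en_s\ge0.77\,h_*\rho_f$.

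Hydrogen line frequencies are proportional to $m_e\alpha^2$, so the scalar adds a redshift $z_\varphi=v(R)$. If observations require $z_\varphi\le z_*$, Eqs. (7) and (8) imply

$$
|g_e|\le m_e\left[\frac{4\pi G\,z_*}{0.77\,h_*f\,\Phi\,W(\mu)}\right]^{1/2}.\tag{9}
$$

## III. Scalar-photon coupling

We now set $g_e=0$, abbreviate $g=g_{\varphi\gamma\gamma}$, and take

$$
\mathcal L\supset\frac12(\partial\varphi)^2-\frac12m_\varphi^2\varphi^2-\frac14(1+g\varphi)F_{\mu\nu}F^{\mu\nu}.\tag{10}
$$

This normalization is that of [2], and at first order it reproduces the modified Maxwell equations of [1]. With the interaction normalized as $\frac12g\varphi F^2$, as it is written in the Lagrangian of [1], our limits would be smaller by a factor of two.

### A. Scalar field profile sourced by nuclear EM energy

Let $u=g\varphi$, with $1+u>0$. The local fine-structure constant is $\alpha=\alpha_0/(1+u)$. For an atom with atomic number $Z$ and mass number $A$, Damour and Donoghue [8] give

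$$
Q\equiv\frac{\partial\ln m_A}{\partial\ln\alpha}\simeq\left[-1.4+8.2\frac ZA+7.7\frac{Z(Z-1)}{A^{4/3}}\right]\times10^{-4}.\tag{11}
$$

For H, He, C and O, one finds $10^4Q=6.8$, $5.1$, $11.1$ and $13.4$, respectively. Thus $Q\ge Q_1\equiv5\times10^{-4}$ throughout the star. The outward rise of $Q$ at the helium-hydrogen boundary is outweighed by the drop in $\rho$, in agreement with (C1). The Coulomb energy of the plasma changes $Q$ by less than about 1% in Sirius B, and we neglect it.

To first order in $\alpha$, the EM energy density of matter is $Q\rho/(1+u)$. Varying it with respect to $\varphi$ gives

$$
\mathcal Du=\frac{g^2S}{(1+u)^2},\qquad S=Q\rho,\qquad u(\infty)=0 .\tag{12}
$$

No expansion in $g$ has been made. The right-hand side is nonnegative, so $u\ge0$ for either sign of $g$. The denominator weakens the source at large $u$, which means that linear theory overestimates the field.

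To control this, we use a standard comparison argument [18]. Suppose that $\tilde u\ge0$ vanishes at infinity and obeys $\mathcal D\tilde u\le g^2S/(1+\tilde u)^2$. On the set where $\tilde u>u$,

$$
\nabla^2(\tilde u-u)\ge m_\varphi^2(\tilde u-u)+g^2S\left[\frac1{(1+u)^2}-\frac1{(1+\tilde u)^2}\right]\ge0 .\tag{13}
$$

The difference is subharmonic on this set and vanishes on its boundary and at infinity. By the maximum principle the set is empty, so $u\ge\tilde u$ everywhere.

Now choose a trial source $0\le S_1\le S$. Let $\mathcal DU=S_1$, and let $\bar U$ be any upper bound on $U$. Define $\lambda>0$ by $\lambda(1+\lambda\bar U)^2=g^2$. Then

$$
\mathcal D(\lambda U)=\frac{g^2S_1}{(1+\lambda\bar U)^2}\le\frac{g^2S}{(1+\lambda U)^2},
$$

and comparison gives $u\ge\lambda U$. Substituting $\lambda\le u(r)/U(r)$ in the definition of $\lambda$, we obtain at every radius

$$
g^2\le\frac{u(r)}{U(r)}\left[1+\frac{u(r)\,\bar U}{U(r)}\right]^2 .\tag{14}
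$$

An upper limit on $u$ at a single radius therefore excludes all couplings above a threshold.

Under (C1), the same argument shows that $u'(r)\le0$. Take a plane that misses the center, and let $\sigma$ be the reflection in it. In the half-space not containing the center, $S(\sigma\mathbf x)\ge S(\mathbf x)$, while $u(\sigma\mathbf x)=u(\mathbf x)$ on the plane. Comparison in this half-space gives $u(\sigma\mathbf x)\ge u(\mathbf x)$. Any two points on a ray from the center are related by such a reflection, which proves the claim.

It is convenient to introduce $w=1-\alpha/\alpha_0=u/(1+u)$. The scalar potential energy per unit mass is $-Qw$, so

$$
a_\varphi=Qw'\le0,\qquad \int_r^R|a_\varphi|\,dr'\ge Q_1\left[w(r)-w(R)\right].\tag{15}
$$

### B. Scalar-induced redshift

The Hα frequency scales as $\alpha^2$, so $1+z_\varphi=[1+u(R)]^2$. The requirement $z_\varphi\le z_*$ gives $u(R)\le u_*\equiv z_*/2$. We apply Eq. (14) at $r=R$ with two trial sources.

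The first requires only the following condition.

* **(C3)** The total EM energy obeys $\int S\,d^3x\ge Q_0M$ with $Q_0=1.0\times10^{-3}$, and $S\le Q_0\rho_{\max}$ with $\rho_{\max}=10^{10}~\mathrm{g\,cm^{-3}}$.

The value $Q_0$ lies 10% below that of pure carbon, which leaves room for the light envelope. The density $\rho_{\max}$ is of the order of the electron-capture threshold, and is about 300 times the central density of a solar-mass WD.

Take $S_1\propto S$ with $\int S_1d^3x=Q_0M$. Since $\sinh y\ge y$, Eq. (2) gives $U(R)\ge Q_0Me^{-\mu}/4\pi R$.

For the upper bound, we replace the Yukawa kernel by the larger Coulomb kernel. The potential at a point is then largest when the source is packed around it at maximal density, in a ball of radius $b=R(\bar\rho/\rho_{\max})^{1/3}$. We may thus take $\bar U=3Q_0M/8\pi b$, and Eq. (14) becomes

$$
|g|\le g_0\,e^{\mu/2}\left(1+\frac{3R}{2b}u_*e^{\mu}\right),\qquad g_0=\left(\frac{4\pi G\,u_*}{Q_0\Phi}\right)^{1/2}.\tag{16}
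$$

This holds for any equation of state and any density profile obeying (C3).

Equation (16) is essentially optimal as $\mu\to0$. Indeed, Eq. (12) gives $\mathcal Du\le g^2S$, so a star with $\int S\,d^3x=Q_0M$ has $u(R)\le u_*$ whenever $|g|\le g_0$.

For larger $\mu$, we use (C1) and (C2) instead and take $S_1=Q_1\rho_f$. Then $U(R)=Q_1U_f(R)$. The Yukawa kernel integrates to $1/m_\varphi^2$, so we may take $\bar U=Q_1\rho_*/m_\varphi^2$. Equations (7) and (14) give

$$
|g|\le g_0\left[\frac{Q_0}{Q_1f\,W(\mu)}\right]^{1/2}\left[1+\frac{32\,u_*}{\pi\xi^3\mu^2W(\mu)}\right].\tag{17}
$$

### C. Scalar-induced compression of the star

When the scalar range is much shorter than the envelope thickness, the surface no longer responds to the core. A large interior field would nevertheless compress the star, and this is limited by the observed $M$ and $R$. We again assume (C1) and (C2), and use the Sirius B parameters in Table I.

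Let $\rho_1$, $u_1$ and $w_1$ denote values at $r_1=0.8R$, and set $\eta_1=h_0(\rho_1)/h_*$. Inverting Eq. (4) gives $\rho_1=\rho_0[\eta_1(\eta_1+2)]^{3/2}$. Condition (C1) implies $\rho_1\le\bar\rho/0.8^3$, or $\eta_1\le0.7254$. On the other hand, Eqs. (5) and (15) with $w(R)\le u_*$ give

$$
\eta_1\ge\frac{0.08\,\Phi+Q_1(w_1-u_*)}{h_*}\ge\eta(w_1),\qquad \eta(w)\equiv0.078+1.82\,w .\tag{18}
$$

Together, these inequalities require $w_1\le0.356$.

Choose $S_1=Q_1\rho_1$ for $r<r_1$ and zero elsewhere. For $y=m_\varphi r_1>1$,

$$
U(r_1)=\frac{Q_1\rho_1}{2m_\varphi^2}\left[1-\frac1y+\left(1+\frac1y\right)e^{-2y}\right]\ge\frac{\beta Q_1\rho_1}{2m_\varphi^2},\qquad\beta=1-\frac1y ,
$$

and we may take $\bar U=Q_1\rho_1/m_\varphi^2$. Applying Eq. (14) at $r_1$, and then Eq. (18), we find

$$
g^2\le\frac{2m_\varphi^2\,u_1(1+2u_1)^2}{\beta^3Q_1\rho_1}\le\frac{2m_\varphi^2\,\Psi(w_1)}{\beta^3Q_1\rho_0},\qquad
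\Psi(w)=\frac{w(1+w)^2}{(1-w)^3\,[\eta(w)(\eta(w)+2)]^{3/2}} .\tag{19}
$$

The function $\Psi$ is increasing on $0<w<1$. With $w_0=0.078/1.82$,

$$
\frac{\Psi'}{\Psi}=\left[\frac1w-\frac{3/2}{w+w_0}\right]+\left[\frac2{1+w}+\frac3{1-w}\right]-\frac{3/2}{w+w_0+2/1.82}.
$$

The first bracket has minimum $-(\sqrt{3/2}-1)^2/w_0>-1.2$. The second is at least $5$, and the last term exceeds $-1.4$. Hence $\Psi(w_1)\le\Psi(0.356)<0.881$, and

$$
|g|\le\frac{1.33\,m_\varphi}{\sqrt{Q_1\rho_0}}\left(1-\frac{1.25}{\mu}\right)^{-3/2},\qquad\mu>1.25 .\tag{20}
$$

This bound weakens only linearly with the scalar mass.

## IV. Constraints on the scalar-electron and scalar-photon couplings

| Quantity | Value |
|---|---|
| $M$, from the visual orbit [5] | $(1.018\pm0.011)\,M_\odot$ |
| $R$, from flux and parallax [6] | $(0.00803\pm0.00011)\,R_\odot$ |
| Hα redshift [6] | $(80.65\pm0.77)~\mathrm{km\,s^{-1}}$ |
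| $\Phi$ | $2.691\times10^{-4}$ |
| $\bar\rho$ | $2.772\times10^6~\mathrm{g\,cm^{-3}}$ |
| $1/R$ | $3.53\times10^{-14}$ eV |
| $f$, from Eq. (7) | $0.103$ |
| $R/b$ | $15.3$ |

*Table I. Measured and derived parameters of Sirius B.*

The mass and radius predict a gravitational redshift of $(80.67\pm1.41)~\mathrm{km\,s^{-1}}$. The observed excess is therefore $(-0.02\pm1.60)~\mathrm{km\,s^{-1}}$, with errors added in quadrature. Its $2\sigma$ upper end gives

$$
z_*=0.040\,\Phi=1.08\times10^{-5},\qquad u_*=5.4\times10^{-6}.\tag{21}
$$

The radius $(0.008098\pm0.000046)R_\odot$ of [5] gives nearly the same $z_*$. Ref. [6] also reports a less reliable redshift from a second detector position, $(82.17\pm0.74)~\mathrm{km\,s^{-1}}$. Using it would weaken our low-mass limits by 20%.

The line was measured relative to Sirius A, whose surface potential is about a hundred times smaller. At the limiting couplings its scalar-induced shift is at most of order 1% of $z_*$ for photons and 20% for electrons. The latter occurs only for $m_\varphi\lesssim10^{-15}$ eV, and there it is more than compensated by the matter of Sirius B omitted from $\rho_f$. We neglect this shift, and we do not consider an accidental cancellation between two large shifts.

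The scalar force between the two stars does not bias the orbital mass. At the limiting couplings it is below $10^{-3}$ of gravity, and it is cut off for $m_\varphi\gg10^{-19}$ eV.

### A. Constraining scalar-electron coupling from the redshift

Equation (9) gives

$$
|g_e|\lesssim6.4\times10^{-21}\,W(\mu)^{-1/2}.\tag{22}
$$

At $m_\varphi=1.2\times10^{-13}$ eV this is $2.6\times10^{-20}$. Over the whole mass range of the Crab limit of [1], the gain is thus more than eighteen orders of magnitude. Over the same range, Eq. (22) is more than four orders of magnitude below the cooling limit [3].

We quote Eq. (22) only up to $4.2\times10^{-13}$ eV. In this range, $v$ at the limiting coupling stays below about 2% for a central density of $3\times10^7~\mathrm{g\,cm^{-3}}$, so the leading-order treatment is consistent.

### B. Constraining scalar-photon coupling from the redshift

With $\sqrt{4\pi G}=2.90\times10^{-19}~\mathrm{GeV^{-1}}$ and $u_*/(Q_0\Phi)=20$, Eq. (16) gives our main result,

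$$
\boxed{\;|g_{\varphi\gamma\gamma}|\lesssim1.3\times10^{-18}~\mathrm{GeV^{-1}}\;e^{\mu/2}\left(1+1.24\times10^{-4}e^{\mu}\right),\qquad\mu=\frac{m_\varphi}{3.53\times10^{-14}~\mathrm{eV}}\;}\tag{23}
$$

Above $m_\varphi\simeq3\times10^{-13}$ eV, Eq. (17) is stronger. It reads

$$
|g_{\varphi\gamma\gamma}|\lesssim\frac{5.7\times10^{-18}~\mathrm{GeV^{-1}}}{\sqrt{W(\mu)}}\left[1+\frac{7.7\times10^{-5}}{\mu^2W(\mu)}\right].\tag{24}
$$

Relative to Eq. (1), the improvement is a factor of $1.3\times10^4$ at low mass and about $3\times10^3$ at $10^{-13}$ eV. It is still about 90 at the upper end of the mass range of [1].

### C. Constraining scalar-photon coupling from the mass and radius

Using $1~\mathrm{g\,cm^{-3}}=4.31\times10^{-18}~\mathrm{GeV^4}$, Eq. (20) gives

$$
|g_{\varphi\gamma\gamma}|\lesssim2.1\times10^{-14}~\mathrm{GeV^{-1}}\left(\frac{m_\varphi}{10^{-12}~\mathrm{eV}}\right),\qquad m_\varphi\gtrsim2\times10^{-12}~\mathrm{eV}.\tag{25}
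$$

This lies below the globular cluster limit up to $m_\varphi\simeq2\times10^{-9}$ eV, about 5000 times the largest mass covered by Eq. (1). Table II collects the results.

| $m_\varphi$ (eV) | $W(\mu)$ | Limit on $g_{\varphi\gamma\gamma}$ ($\mathrm{GeV^{-1}}$) | Eq. | Earlier limit [1, 4] ($\mathrm{GeV^{-1}}$) | Limit on $g_e$ |
|---|---|---|---|---|---|
| $\lesssim10^{-16}$ | $1$ | $1.3\times10^{-18}$ | (23) | $1.7\times10^{-14}$ | $6.4\times10^{-21}$ |
| $10^{-14}$ | $0.76$ | $1.5\times10^{-18}$ | (23) | $1.7\times10^{-14}$ | $7.3\times10^{-21}$ |
| $10^{-13}$ | $0.087$ | $5.4\times10^{-18}$ | (23) | $1.7\times10^{-14}$ | $2.2\times10^{-20}$ |
| $4.2\times10^{-13}$ | $9.1\times10^{-4}$ | $1.9\times10^{-16}$ | (24) | $1.7\times10^{-14}$ | $2.1\times10^{-19}$ |
| $10^{-12}$ | $9.9\times10^{-6}$ | $1.8\times10^{-15}$ | (24) | $5\times10^{-11}$ | – |
| $10^{-11}$ | – | $2.1\times10^{-13}$ | (25) | $5\times10^{-11}$ | – |
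| $10^{-9}$ | – | $2.1\times10^{-11}$ | (25) | $5\times10^{-11}$ | – |

*Table II. Upper limits from Sirius B, with one coupling present at a time.*

## V. Conclusions and discussions

The EM energy of the nuclei in a WD sources any light scalar coupled to $F_{\mu\nu}F^{\mu\nu}$, and the resulting line shift always adds to the gravitational redshift. Sirius B leaves room for an excess of only 4%. This yields $|g_{\varphi\gamma\gamma}|\lesssim1.3\times10^{-18}~\mathrm{GeV^{-1}}$ at low mass, and the electrons of the star similarly yield $|g_e|\lesssim6.4\times10^{-21}$. To our knowledge, the photon limit is the strongest yet derived from observations of stars. Since the field is static, no spin frequency restricts the accessible scalar masses.

The inequalities follow from the stated conditions, which are physical inputs. The main limit requires the EM energy fraction of Eq. (11) and condition (C3). It scales as $Q_0^{-1/2}$, so a 20% error in that fraction changes it by about 10%. The electron limit and the limits at larger mass rely on (C1) and (C2). Doubling the allowance $\delta$, for example, weakens the entries at $4.2\times10^{-13}$ eV by a factor of 2.5. Our treatment does not cover scalar self-interactions, periodic couplings [16], or cancellations between several couplings.

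Like those of [1], our limits do not reach the sensitivity of laboratory and Solar System tests [12, 19]. For very light scalars, MICROSCOPE gives $g_{\varphi\gamma\gamma}\lesssim10^{-23}~\mathrm{GeV^{-1}}$ and $g_e\lesssim10^{-25}$ [16, 19]. The advance reported here is in the astrophysical constraint.

The error in Eq. (21) is dominated by the radius and the mass, and the low-mass limits scale as its square root. Better flux calibration and astrometry of Sirius would tighten them directly. Equations (16) and (17) also apply to any other WD that meets the same conditions and has independently measured mass, radius and redshift.
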